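# A Short Proof that Local Symmetry-Preserving Operations Preserve Polyhedrality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brinkmann and Van den Camp proved that local symmetry-preserving operations coming from 3-connected tilings, such as *dual*, *truncation*, *gyro* and *snub*, turn polyhedral maps into polyhedral maps. We give a short, self-contained proof of this theorem and of its general form, which covers connectivity 1, 2 and 3 and includes a converse. We regard an operation as a pullback along a branched covering of the sphere. Every cycle of length 2 or 4 in the resulting triangulation bounds a disc that can be carried over to the result of the same operation on any other polyhedral map.

## 1. Introduction

Truncation, dual, ambo, gyro and snub are classical ways to build a new polyhedron from an old one without losing its rotational symmetries. Brinkmann, Goetschalckx and Schein [2] placed them in a common framework. Their *lsp-operations* keep all symmetries, and their *lopsp-operations* keep at least those that preserve the orientation. They showed that lsp-operations coming from 3-connected tilings take polyhedra to polyhedra. The analogue for lopsp-operations was stated in [6], but problems with that article are reported in [3], and we use none of its results.

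In higher genus even the dual can destroy 3-connectivity [1]. The appropriate objects there are the *polyhedral* maps, which are simple, 3-connected and of face-width at least 3. Mohar [9] proved that their duals are again polyhedral. Brinkmann and Van den Camp [3] extended this to general operations. In the terminology of Definitions 1 and 4 below, they obtained the following.

**Corollary 1.** *For $k\in\{1,2,3\}$, a $ck$-lsp- or $ck$-lopsp-operation turns every $ck$-map into a $ck$-map.*

**Theorem 2.** *A $c3$-lsp- or $c3$-lopsp-operation turns every polyhedral map into a polyhedral map.*

Both statements follow from the main theorem of [3], which is Theorem 8 below. Later work [11, 12] builds on [3], and we know of no other proof. The argument in [3] (we refer to the arXiv version) first develops chamber flips, to show that the operations are well defined and do not decrease the face-width. It then uses shortest cut-paths and a case analysis to confine each short cycle to two adjacent double chambers. Large fullerenes are used for the converse.

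We need none of these steps, because we do not determine exactly where a short cycle lies. We only show that it bounds a disc with no vertex and no face centre of the original map in its interior (Lemma 6). The triangulation of such a disc does not depend on the degrees and face sizes of the map. The disc can therefore be compared with the result of the operation on any other map, by counting triangles (Theorem 7). This one comparison gives the theorem and its converse.

Several ingredients are not new. The definitions, the doubling of an lsp-operation and the projection of the result onto the operation are from [3]. The plan of testing short cycles against a tiling is that of [2, 3, 6]. Viewing maps as branched coverings is classical [7], and Magot and Zvonkin [8] described particular operations in this way. Lemmas 4 and 5 are versions of known characterisations [3, 9, 10], which we prove because we need them for multigraphs and for tilings. Our contribution is Lemma 6 and its use in Theorem 7. Besides the Jordan–Schoenflies theorem and elementary covering theory, the argument uses one textbook fact, stated in Section 4.

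## 2. Basic definitions

A *map* is a connected graph with at least one edge, embedded in a closed oriented surface $\Sigma$ so that all faces are open discs. Loops and parallel edges are allowed. We also admit *tilings*, that is, locally finite maps in the plane all of whose faces are bounded. The hexagonal tiling is denoted by $H$, and the dual of a map $M$ by $M^*$.

The *barycentric subdivision* $B_M$ has the vertices, edge midpoints and face centres of $M$ as its vertices. These have *type* 0, 1 and 2, respectively. The triangles of $B_M$ are called *chambers*. Two chambers that share an edge between a midpoint and a face centre form a *double chamber*. This is a triangle with an edge of $M$ as its base and a face centre as its apex.

The edges of $B_M$ between types 0 and 2 form the *radial graph* $R_M$. It is bipartite, its degrees are the degrees and face sizes of $M$, and $R_{M^*}=R_M$. A face of $R_M$ consists of the four chambers around an edge midpoint and has a boundary walk of length 4. We call it a *diamond*.

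The *face-width* of $M$ is half the length of a shortest non-contractible cycle of $R_M$, and is infinite if there is no such cycle. Using $B_M$ instead, as in [3], gives the same number, since a closed walk can be pushed off the midpoints without becoming longer. A *cut* is a set of vertices whose removal disconnects the graph.

**Definition 1.** A map is a *$ck$-map* ($ck$-embedded in [3]) if it has no cut with fewer than $k$ vertices, and its face-width, all its degrees and all its face sizes are at least $k$.

Every map is a $c1$-map. The tetrahedron and $H$ are $c3$-maps.

## 3. Branched coverings and a description of lsp- and lopsp-operations

In the next two definitions, parallel edges are allowed, every vertex has a type in $\{0,1,2\}$, and adjacent vertices have different types. There are three distinct marked vertices $v_0,v_1,v_2$, and neither $v_0$ nor $v_2$ has type 1.

**Definition 2.** A *lopsp-operation* is a 2-connected triangulation $O$ of the oriented sphere $S$ of this kind, in which a vertex of type 1 has degree 2 if it is $v_1$, and degree 4 otherwise.

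**Definition 3.** An *lsp-operation* is a 2-connected triangulation $O$ of a disc of this kind, with $v_0,v_1,v_2$ on the boundary. A vertex of type 1 has degree 2 if it is $v_1$, degree 3 if it is another boundary vertex, and degree 4 otherwise.

**Applying a lopsp-operation.** Ignoring the edges of $O$, draw a simple closed curve through $v_0,v_1,v_2$, which we call the *equator*. It divides $S$ into two triangles. Let $G$ be a map on $\Sigma$. Send each chamber of $B_G$ onto one of the two triangles by an orientation-preserving homeomorphism that takes the vertex of type $i$ to $v_i$, and let these homeomorphisms agree on common edges. This defines a branched covering
$$\beta:\Sigma\to S .$$
The fibres over $v_0$, $v_1$ and $v_2$ are the vertices, the midpoints and the face centres of $G$. The local degree $d(x)$ of $\beta$ at $x$ is the degree in $G$ if $x$ is a vertex, 2 if $x$ is a midpoint, the size of the face if $x$ is a face centre, and 1 elsewhere.

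Let $X_G=\beta^{-1}(O)$, and give each vertex the type of its image. This is a triangulation of $\Sigma$ with
$$\deg_{X_G}(x)=d(x)\cdot\deg_O(\beta(x)). \tag{1}$$
In particular, all vertices of type 1 have degree 4. So $X_G$ is the barycentric subdivision of a map, the *result* $O(G)$. Its vertices are the vertices of type 0, its edges run through those of type 1, and its faces are the open stars of those of type 2. In Section 4 we check that this agrees with the construction in [3].

**Applying an lsp-operation.** An lsp-operation is applied by gluing a copy of it, or of its mirror image, into every chamber of $B_G$. Gluing the operation to its own mirror image along the boundary gives a lopsp-operation, as a boundary vertex of degree $r$ gets degree $2r-2$. With the common boundary as equator, the pullback of this double is exactly the gluing just described. It therefore suffices to treat lopsp-operations.

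### The associated tiling

**Definition 4.** The *associated tiling* of $O$ is $T_O=O(H)$. We call $O$ a *$ck$-operation* if $T_O$ is $k$-connected and has no face of size less than $k$, that is, if $T_O$ is a $ck$-map.

In [3] the same tiling is specified by its Delaney–Dress symbol. Indeed, for $G=H$ we may take $\beta$ to be the quotient by the group of orientation-preserving symmetries of $H$. The orbits of chambers of $O(H)$ are then the chambers of $O$. By (1), the degrees at $v_0,v_1,v_2$ are multiplied by $3,2,6$ and all others are unchanged. These are the data of the symbol in [3], and a symbol determines its tiling [4]. For an lsp-operation, use the full symmetry group of $H$.

## 4. Independence of the cut-path

Let $\{i,j\}=\{0,2\}$. Since $O$ is 2-connected, it contains a path from $v_1$ through $v_i$ to $v_j$. For $i=0$ this is called a *cut-path*. Let $A_i$ be the arc of the equator from $v_1$ through $v_i$ to $v_j$. The faces of $\beta^{-1}(A_0)$ are the double chambers of $G$, and those of $\beta^{-1}(A_2)$ are the double chambers of $G^*$.

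We use the following fact [5, Proposition 2.3]: *an orientation-preserving homeomorphism of the sphere that fixes each of three points is isotopic to the identity through homeomorphisms fixing these points.*

**Lemma 3.** *Let $P$ be a path in $O$ from $v_1$ through $v_i$ to $v_j$. There is an orientation-preserving homeomorphism of $\Sigma$ that fixes every vertex of $B_G$ and takes $\beta^{-1}(A_i)$ to $\beta^{-1}(P)$.*

*Proof.* By the Schoenflies theorem, some orientation-preserving homeomorphism $h$ of $S$ fixes $v_0,v_1,v_2$ and takes $A_i$ to $P$. Choose an isotopy from the identity to $h$ that fixes these three points. Away from them $\beta$ is a covering, so the isotopy lifts to one that starts at the identity. The lift extends to $\Sigma$ by fixing the three fibres pointwise. It ends in a homeomorphism $\tilde h$ with $\beta\tilde h=h\beta$, as required. ∎

Take $i=0$ and redraw $G$ by this homeomorphism. Then $\beta$ sends each open double chamber homeomorphically onto $S\setminus P$. So $X_G$ is obtained by filling every double chamber with a copy of $O$ cut open along $P$. This is the construction in [3], and we see that its result does not depend on $P$.

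We will use the following consequence of the cases $i=0$ and $i=2$.

> $(*)$ The map $G$ can be redrawn, without moving its vertices and face centres, so that every edge of $X_G$ lies in a closed double chamber of $G$. The same is true for $G^*$.

## 5. Preserving polyhedrality

From here until Theorem 8, let $k\in\{2,3\}$. Consider the following condition on a map $M$.

> $(R_k)$ All degrees in $R_M$ are at least $k$, and every cycle of $R_M$ of length less than $2k$ is the boundary walk of a diamond.

In both cases the condition excludes 2-cycles, so that $R_M$ is simple. For a point $p$ of the surface, let $N(p)$ be the union of the closed faces of $M$ that contain $p$.

**Lemma 4.** *Let $M$ satisfy $(R_k)$.*

1. *Every face is bounded by a cycle. Hence closed faces are closed discs, there are no loops, and each edge lies in two different faces.*
2. *If $k=3$, then $M$ is simple, and two different faces with two common vertices $u,w$ meet exactly in an edge $uw$.*
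3. *If $k=3$, then every $N(p)$ is a closed disc with no vertex other than $p$ in its interior.*

*Proof.* (1) As $R_M$ is simple, no facial walk repeats a vertex. As all degrees and face sizes are at least 2, each facial walk is a cycle of length at least 2.

(2) If faces $f\ne f'$ share $u$ and $w$, then the 4-cycle $ufwf'$ bounds a diamond, so $f$ and $f'$ share an edge $uw$. A facial cycle has length at least 3 and so contains at most one edge $uw$. Two parallel edges would thus lie in different faces, and both would have to be the edge $uw$ shared by these faces. So $M$ is simple. If $f$ and $f'$ had a third common vertex $t$, they would share both $uw$ and $ut$, and $u$ would have degree 2.

(3) If $p$ is not a vertex, then $N(p)$ is one closed face or two closed faces meeting exactly in an edge. If $p$ is a vertex, it lies in at least three faces. By (2), consecutive ones meet exactly in an edge at $p$, and the other pairs meet only in $p$. So they form a disc like the sectors of a wheel, with all other vertices on the rim. ∎

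**Lemma 5.** *A map $M$ is a $ck$-map if and only if it satisfies $(R_k)$.*

*Proof.* Assume $(R_k)$. The bounds on degrees, face sizes and face-width are immediate. Suppose that $Z$ is a smallest cut, that $|Z|<k$, and that $u\in Z$. Then $u$ has neighbours in two components of $M-Z$. For $k=2$ this is impossible, since the facial cycles at $u$ link consecutive neighbours of $u$ in $M-u$. For $k=3$ it is impossible, since all neighbours of $u$ lie on the cycle bounding $N(u)$, and $Z$ contains at most one vertex of that cycle.

Conversely, let $M$ be a $ck$-map, so that the degrees in $R_M$ are at least $k$. A cycle $c$ of $R_M$ of length less than $2k$ is contractible, and therefore separates the surface. It meets $M$ only in vertices, and in fewer than $k$ of them. These do not form a cut, so one side $Y$ of $c$ has no vertex of $M$ in its interior. This side is a finite union of diamonds; in a tiling it is the bounded side.

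Suppose that there is a 2-cycle. Choose such a $c$ and $Y$ with as few diamonds in $Y$ as possible, and let $u$ be the vertex of $M$ on $c$. Since diamonds have length 4, some edge of $R_M$ runs through the interior of $Y$. It joins $u$ to a face centre. If that centre is on $c$, the edge is parallel to the edges of $c$. If it is inside $Y$, then all its edges, of which there are at least two, go to $u$. In both cases $Y$ contains another 2-cycle, and one side of this cycle is a proper part of $Y$. This contradicts the choice of $Y$, so $R_M$ is simple.

Finally let $k=3$ and let $c$ have length 4. A face centre inside $Y$ would need three different neighbours among the two vertices of $M$ on $c$. So there is no vertex of $R_M$ inside $Y$. There is no edge inside $Y$ either, as it would be parallel to an edge of $c$. Hence $Y$ is a diamond. ∎

By Lemmas 4 and 5, a $c3$-map is simple, so it has at least four vertices and is polyhedral. The converse is clear, so *the $c3$-maps are exactly the polyhedral maps*. Since $R_{M^*}=R_M$, Lemma 5 also shows that *the dual of a $ck$-map is a $ck$-map*.

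The next lemma is the core of the proof. It holds for every operation.

**Lemma 6.** *Let $G$ be a $ck$-map, $O$ a lopsp-operation, and $c$ a cycle of even length less than $2k$ in $X_G$. Then $c$ bounds a closed disc with no vertex and no face centre of $G$ in its interior.*

*Proof.* We first prove half of the statement.

**Claim.** *The cycle $c$ bounds a closed disc $\Delta$ such that no vertex of $G$ is in the interior of $\Delta$ and some face centre of $G$ is outside $\Delta$.*

Draw $G$ as in $(*)$. For a point $x$, let $[x]$ be the smallest vertex, closed edge or closed face of $G$ containing $x$. We begin with an observation:
$$\text{if $x$ and $y$ are adjacent in $X_G$, then } [x]\subseteq[y] \text{ or } [y]\subseteq[x]. \tag{2}$$
Indeed, $x$ and $y$ lie in a common double chamber, say with base $e=uw$ in the face $f$. So $[x]$ and $[y]$ are among $u,w,e,f$, and the only incomparable pair among these is $u,w$. But $u$ and $w$ both lie over $v_0$, and $O$ has no loops, so they are not adjacent in $X_G$.

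*Length 2.* Let $c$ have vertices $x,y$ with $[y]\subseteq[x]$. Then $[x]$ is a face or an edge. If it is a face, then $c$ lies in this closed face, and the disc that $c$ bounds there satisfies the Claim. If it is an edge $e$, then $c$ lies in the two double chambers at $e$. By Lemma 4(1) their union is a closed disc, with two vertices and two face centres of $G$ as its corners. As $x$ and $y$ are on $e$, the cycle avoids the two centres. So again the disc that $c$ bounds there satisfies the Claim.

*Length 4.* Here $k=3$. Write $c=x_1x_2x_3x_4$. We show that $c\subseteq N(p)$ for a point $p$ that either lies on $c$ or is not a vertex of $G$. Every edge of $c$ lies in a closed face of $G$, so for either pair of opposite vertices, say $x_1,x_3$,
$$c\subseteq N(x_1)\cup N(x_3).$$

If two opposite vertices have comparable cells, say $[x_1]\subseteq[x_3]$, then $N(x_3)\subseteq N(x_1)$, and we take $p=x_1$.

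Otherwise the inclusions given by (2) alternate along $c$. We may then assume that $[x_2]$ and $[x_4]$ are both contained in $[x_1]\cap[x_3]$. Being incomparable, $[x_2]$ and $[x_4]$ together contain two different vertices $u,w$. Every closed face that contains $x_1$ or $x_3$ contains $u$ and $w$. If there is only one such face, let $p$ be its centre. If there are more, then by Lemma 4(2) they all contain the edge $uw$, and we let $p$ be its midpoint.

By Lemma 4(3), $N(p)$ is a closed disc, so $c$ bounds a disc $\Delta\subseteq N(p)$. By the choice of $p$, there is no vertex of $G$ in the interior of $\Delta$. The disc $N(p)$ is a union of closed faces and is not the whole surface, so it misses some face centre. This proves the Claim.

The proof of the Claim applies equally to the $ck$-map $G^*$, whose vertices are the points over $v_2$. So $c$ also bounds a disc $\Delta^*$ with no face centre of $G$ in its interior. If $\Delta^*\ne\Delta$, these discs are the two sides of $c$ and cover $\Sigma$. The face centre outside $\Delta$ would then be in the interior of $\Delta^*$, which is impossible. So $\Delta=\Delta^*$, and this disc has both properties. ∎

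**Theorem 7.** *Let $O$ be a lopsp-operation and let $G$ and $G'$ be $ck$-maps, each of which may be finite or a tiling. If $O(G')$ is a $ck$-map, then so is $O(G)$.*

*Proof.* Write $X=X_G$ and $X'=X_{G'}$, with coverings $\beta$ and $\beta'$. By Lemma 5, $O(G')$ satisfies $(R_k)$, and we have to verify $(R_k)$ for $O(G)$. By (1),
$$\deg_X(x)=\deg_{X'}(x')\quad\text{whenever } \beta(x)=\beta'(x')\notin\{v_0,v_2\}. \tag{3}$$

*Degrees.* The degree of a vertex in $R_{O(G)}$ is half its degree in $X$. Over $v_0$ and $v_2$ it is at least $k$ by (1), because $d(x)\ge k$ there and all degrees in $O$ are at least 2. Elsewhere it is at least $k$ by (3).

*Moving a disc to $X'$.* Let $c$ be a cycle of $R_{O(G)}$ of length less than $2k$, and let $\Delta$ be the disc given by Lemma 6. Choose a chamber of $X$ in $\Delta$ and a chamber of $X'$ over the same triangle of $O$. Every walk through adjacent chambers of $\Delta$ from the first chamber can be copied in $X'$ from the second, by crossing edges over the same edges of $O$.

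No interior vertex of $\Delta$ lies over $v_0$ or $v_2$. So by (3), the copy of a walk once around an interior vertex is closed. As $\Delta$ is simply connected, the copy of every closed walk is closed. We obtain a continuous function
$$\psi:\Delta\to X',\qquad \beta'\psi=\beta,$$
which sends chambers onto chambers and preserves types and orientation. It need not be injective.

*Counting chambers.* Let $m$ be the integral 2-chain in $X'$ in which the coefficient of a chamber is the number of chambers of $\Delta$ sent to it. Its boundary is $\psi(c)$, a closed walk of length less than $2k$ in the simple bipartite graph $R_{O(G')}$. There are two possibilities.

- The walk retraces itself and is zero as a 1-chain. We then put $q=0$.
- The walk is a 4-cycle and so bounds a diamond. We then let $q$ be plus or minus the sum of the four chambers of this diamond, with the sign chosen so that $\partial q=\psi(c)$.

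In both cases $\partial(m-q)=0$. So $m-q$ has equal coefficients on adjacent chambers, and hence on all chambers of $X'$.

This common coefficient is zero. The vertices of $\Delta$ over $v_0$ lie on $c$ and are pairwise non-adjacent, so there are at most $k-1$ of them. On the other hand, $G'$ has at least $k$ vertices by Lemma 4(1). So some vertex $z$ of $X'$ over $v_0$ is not in $\psi(\Delta)$. It is not in the diamond either, since it is neither on $\psi(c)$ nor of type 1. The chambers at $z$ thus have coefficient zero in both $m$ and $q$.

Hence $m=q$. The coefficients of $m$ add up to the number of chambers in $\Delta$, which is positive, so this number is 4. Since $\Delta$ is a union of diamonds of $O(G)$, it is a single diamond. ∎

**Theorem 8.** *Let $k\in\{1,2,3\}$ and let $O$ be an lsp- or lopsp-operation. The following are equivalent.*

- **(a)** *$O$ is a $ck$-operation.*
- **(b)** *$O(G)$ is a $ck$-map for every finite $ck$-map $G$.*
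- **(c)** *$O(G)$ is a $ck$-map for at least one finite $ck$-map $G$.*

*Proof.* For $k=1$ all three statements hold. Let $k\in\{2,3\}$. By Section 3 we may assume that $O$ is a lopsp-operation, and (a) says that $O(H)$ is a $ck$-map. Theorem 7 with $G'=H$ gives (a) ⇒ (b). The tetrahedron gives (b) ⇒ (c). Theorem 7 with $G=H$ gives (c) ⇒ (a). ∎

Corollary 1 is the implication (a) ⇒ (b). Theorem 2 is its case $k=3$, since the $c3$-maps are the polyhedral maps.

## 6. Future work

It is also shown in [3] that lopsp-operations never decrease the face-width. We did not need this inequality and have not reproved it.

Van den Camp [11] characterised the operations that preserve 3-connectivity even when the face-width is less than 3. Lemma 6 does not apply there, because the sets $N(p)$ need not be discs. Observation (2) does not depend on the face-width, and it would be interesting to know whether it also leads to a shorter proof of that characterisation.
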